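# Sharp strong rates for stochastic heat equations with reflection or arbitrary monotone drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the stochastic heat equation with multiplicative space-time white noise and a maximal monotone drift. Each step of the scheme is an explicit finite-difference Euler step followed by the exact flow of the monotone drift. On a spatial mesh of size $\delta$, the error is $O(\sqrt{\delta\log(1/\delta)})$, uniformly in space and time and in every moment. The result covers reflecting walls, the Allen–Cahn equation, and logarithmic and Bessel drifts. No algorithm using the same noise increments has a better rate. For superlinearly dissipative drifts, the scheme also has lighter-than-Gaussian tails, uniformly in time and in the mesh.

## 1. Introduction

Consider, in one space dimension,
$$\partial_tu\in\partial_x^2u+f(u)+b(u)+\sigma(u)\dot W. \tag{1}$$
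Here $\dot W$ is space-time white noise, $b$ and $\sigma$ are Lipschitz, and $f$ is decreasing and possibly multivalued. Two basic cases are the Allen–Cahn equation, with $f(r)=-r^3$ and $b(r)=r$, and the equation reflected at zero [NP, DP, XZ].

### Previous results

For $f=0$, Gyöngy [G] proved that finite differences converge with order $1/2$ in space and $1/4$ in time. Davie and Gaines [DG] showed that these orders are optimal. Beyond Lipschitz drifts, the best results we know are the following.

* **Reflection.** Zhang [Zh] proved that a lattice approximation converges in every moment of the supremum norm. His compactness argument gives no rate.
* **Superlinear drift, additive white noise.** Rates are known for smooth drifts of polynomial growth [BGJK, BCH]. By sampling other functionals of the noise, one can reach order almost $1$ in time [DGK] and almost $3/2$ in space [AGK].
* **Irregular drift, additive white noise.** Butkovsky, Dareiotis and Gerencsér [BDG] obtained the pointwise rate $\delta^{1/2-\varepsilon}$ for bounded measurable drifts. See [GHR] for distributional drifts.
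* **Superlinear drift, multiplicative noise.** Rates are known for spatially regular noise, where Itô's formula is available [MP, Li]. For white noise and non-globally Lipschitz coefficients, [G, ACQ] prove convergence in probability.

### What is new

To our knowledge, no strong rate was known for the reflected equation, even with additive noise. Nor was one known for the Allen–Cahn equation with multiplicative white noise. Theorem 1 gives a rate for both, as cases of one estimate that needs no continuity of $f$ and no growth bound at infinity. Theorem 2 shows that the rate is sharp, including the logarithm, for each nondegenerate equation in the class.

The starting point is the idea of Aryasova, Kulyk and Pavlyukevich [AKP] for finite-dimensional Lévy-driven SDEs: take an Euler step for the regular terms, then apply the exact dissipative flow **last**, so that the output inherits the dissipation. Splitting in the opposite order is used for additive noise in [BCH, AGK].

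The analysis in [AKP] uses Itô's formula and two derivatives of the flow, neither of which is available here. Instead we correct the exact solution so that it satisfies a discrete heat equation whose forcing is a *nonnegative local average* of $f(u)$. Monotonicity then compares this average with the flow, without any estimate of $f(u)-f(u')$.

Our comparison is in the spirit of maximum-norm estimates for elliptic free boundary problems [No]. The stability estimate in Lemma 4(a) goes back to [NP] for reflection and to [Sa] for continuous monotone drifts.

## 2. Setting and results

Let $D$ be either $\mathbb R/\mathbb Z$, or $[0,1]$ with zero Dirichlet conditions. Write $G$ for its heat kernel and $\mathcal H=\partial_t-\partial_x^2$. Put
$$\omega(r)=\sqrt{r\log(e/r)}\quad(0<r\le1),\qquad \omega(0)=0,\qquad\omega(r)=1\quad(r\ge1).$$
This function is concave and nondecreasing.

For $\zeta=(t,x)$ and $\zeta'=(t',x')$, let $d(\zeta,\zeta')=|t-t'|^{1/2}+|x-x'|$. On $[0,T]\times D$, define
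$$|g|_T=\sup|g|,\qquad [g]_T=\sup_{\zeta\ne\zeta',\ |t-t'|\le1}\frac{|g(\zeta)-g(\zeta')|}{\omega(d(\zeta,\zeta'))}.$$
We write $\|\cdot\|$ for the spatial supremum norm and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

Let $f\subset\mathbb R^2$ be a maximal decreasing graph, meaning that $-f$ is maximal monotone. The closure $J$ of its domain is an interval, and the interior of $J$ lies in the domain. We assume the following for some $L\ge1$.

**(A1)** The functions $b,\sigma$ are $L$-Lipschitz, and $|b(0)|,|\sigma(0)|\le L$. The initial value $u_0:D\to J$ is deterministic and obeys the boundary condition. Moreover, $\|u_0\|\le L$ and $|u_0(x)-u_0(x')|\le L\omega(|x-x'|)$.

**(A2)** For all $a\in u_0(D)$ and $(r,\beta)\in f$ with $r\ne a$,
$$\beta\operatorname{sgn}(r-a)\le L(1+|r-a|^{-3}).$$

Condition (A2) is a compatibility condition on $u_0$. It holds whenever $f(a)$ meets $[-L,L]$ for every $a\in u_0(D)$. In each of the following examples it holds, after enlarging $L$, for every $u_0$ allowed by (A1):

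* any decreasing function on $\mathbb R$ with its jumps filled in, so that $f+b$ can be any one-sided Lipschitz drift;
* reflection at the endpoints of an interval $J$, where $-f$ is the normal cone of $J$;
* the logarithmic drift $f(r)=\log\frac{1-r}{1+r}$ on $(-1,1)$;
* $f(r)=cr^{-\gamma}$ on $(0,\infty)$, with $c>0$ and $0<\gamma\le3$. The case $\gamma=3$ gives the Bessel SPDEs of [Za].

### Solutions

An *input* is a continuous function $z$ on $[0,\infty)\times D$ that obeys the boundary condition and has $z(0)=u_0$. A continuous $J$-valued function $u$ *solves the problem with input $z$* if $v=u-z$ vanishes at $t=0$ and on $\partial D$, and, for every $(r,\beta)\in f$,
$$\mathcal Hv\le\beta\ \text{ on }\{u>r\},\qquad \mathcal Hv\ge\beta\ \text{ on }\{u<r\}. \tag{2}$$
These inequalities are meant in the sense of distributions, in the interior of the space-time cylinder.

A *solution of (1)* is a continuous adapted field $u$ that almost surely solves the problem with input
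$$z(t,x)=G_tu_0(x)+\int_0^t\!\!\int_DG_{t-s}(x,y)\big[b(u(s,y))\,dy\,ds+\sigma(u(s,y))\,W(ds,dy)\big]. \tag{3}$$

Condition (2) holds if $\mathcal Hv$ is a locally integrable selection of $f(u)$. For reflection at zero, it holds if $\mathcal Hv$ is a nonnegative measure carried by $\{u=0\}$. Thus the usual solutions are solutions in our sense, and the uniqueness proved below identifies them with ours.

### The scheme

Let $\delta=1/n$ with $n\ge4$, and let $h=\lambda\delta^2$ with $0<\lambda\le1/4$. Set $x_j=j\delta$, $t_k=kh$, and
$$Pw(j)=\lambda w(j-1)+(1-2\lambda)w(j)+\lambda w(j+1),$$
$$\xi_k(j)=\delta^{-1}W\big([t_k,t_{k+1})\times[x_j,x_{j+1})\big).$$
In the Dirichlet case, all grid functions vanish at $j=0,n$, and recursions are imposed at the other nodes.

Let $\Phi_h(s)$ be the value at time $h$ of the solution of $\dot\gamma\in f(\gamma)$ started from the point of $J$ nearest to $s$. The map $\Phi_h:\mathbb R\to J$ is nondecreasing and $1$-Lipschitz. The scheme is
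$$U_0(j)=u_0(x_j),\qquad U_{k+1}=\Phi_h\big(PU_k+hb(U_k)+\sigma(U_k)\xi_k\big), \tag{4}$$
with $\Phi_h$ applied at each node. For reflection at zero, for $f(r)=-r^3$, and for $f(r)=cr^{-3}$, the value $\Phi_h(s)$ is respectively
$$s^+,\qquad \frac{s}{\sqrt{1+2hs^2}},\qquad \big((s^+)^4+4ch\big)^{1/4}.$$
Let $\hat U=U_k(j)$ on $[t_k,t_{k+1})\times[x_j,x_{j+1})$.

**Theorem 1 (rate).** *Under (A1) and (A2), equation (1) has a unique solution. For all $p\ge2$ and $T>0$,*
$$\big\|\,|\hat U-u|_T\big\|_p\le C\sqrt{\delta\log(e/\delta)},$$
*where $C$ depends only on $p,T,L$. The same holds if $\Phi_h$ is replaced by the resolvent $(1-hf)^{-1}$.*

The constant depends on $f$ only through (A2). For $h=\delta^2/4$, the error is $O(h^{1/4}\sqrt{\log(1/h)})$.

**Corollary.** *For reflection at zero, under (A1), Zhang's lattice approximation $u^n$ [Zh] satisfies $\|\,|u^n-u|_T\|_p\le C\sqrt{(\log n)/n}$.*

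**Theorem 2 (sharpness).** *Assume (A1) and (A2). Suppose that, at some interior point $x_*\in D$, the value $a=u_0(x_*)$ lies in the interior of $J$ and $\sigma(a)\ne0$. Let $\mathcal G_n$ be generated by the variables $W([0,t]\times[x_j,x_{j+1}))$ for all $t\ge0$ and all $j$. There is $c>0$ such that, for any $T>0$, any steps $h\le\delta^2/4$, and any $\mathcal G_n$-measurable variables $Y^n_k(j)$,*
$$\lim_{n\to\infty}\mathbb P\Big(\max_{t_k\le T,\ j}|Y^n_k(j)-u(t_k,x_j)|\ge c\sqrt{\delta\log(e/\delta)}\Big)=1.$$

**Theorem 3 (tails).** *Assume (A1), (A2) and $|\sigma|\le L$. Suppose that, for some $\kappa>1$,*
$$\beta\operatorname{sgn}r\le-|r|^\kappa/L\qquad\text{whenever }(r,\beta)\in f,\ |r|\ge L.$$
*Then there are $c,C>0$, depending only on $L$ and $\kappa$, such that the scheme (4) and the solution satisfy*
$$\sup_{n,h,k}\mathbb E\exp\big(c\|U_k\|^{(\kappa+3)/2}\big)\le C,\qquad \sup_{t\ge0}\mathbb E\exp\big(c\|u(t)\|^{(\kappa+3)/2}\big)\le C.$$

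Bounds of this type for the equation itself are due to Moinat and Weber [MW]. The new assertion concerns the scheme, and it depends on the order of the splitting. Since $(\kappa+3)/2>2$, it fails for any scheme whose last operation adds a nondegenerate Gaussian increment.

Our assumptions are invariant under replacing $u$ by $-u$ and $f$ by $-f(-\,\cdot)$. We therefore often prove only the upper half of a two-sided bound.

## 3. The deterministic problem

In Sections 3 and 4, all constants $C$ are universal.

We use the following maximum principle. Let $g$ be continuous on a compact cylinder with final time $T$, and nonpositive on its parabolic boundary. If $\mathcal Hg\le0$ distributionally on $\{g>0\}$, then $g\le0$. Otherwise, for small $\varepsilon$, the function $g-\varepsilon/(T-t)$ would attain a positive maximum on a compact interior subset of $\{g>0\}$. After mollifying $g$, we would obtain a local maximum of a smooth function at which $\mathcal H$ of that function is negative. This is impossible.

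**Lemma 4.** *Let $u,u'$ solve the problems with inputs $z,z'$.*

*(a) $|u-u'|_T\le2|z-z'|_T$.*

*(b) $[u]_T\le C(L+[z]_T)$.*

*Moreover, a solution exists for every input with $[z]_T<\infty$ for all $T$.*

*Proof.* (a) At a point where $u>u'$, choose $r$ strictly between the two values. Then $r$ lies in the interior of $J$. Applying (2) near that point with some $\beta\in f(r)$ gives
$$\mathcal H(v-v')\le0\quad\text{on }\{u>u'\}. \tag{5}$$
Now apply the maximum principle to $v-v'-|z-z'|_T$.

(b) Put $K=L+[z]_T$. We first bound $v$ near $t=0$. Fix $x_*\in D$ and $0<\rho\le1\wedge\sqrt T$, and let $a=u_0(x_*)$. For $t\le\rho^2$, concavity of $\omega$ gives
$$z(t,x)\ge a-K\omega(\rho)\big(2+|x-x_*|^2/\rho^2\big).$$
Consider
$$\psi(t,x)=K\omega(\rho)\Big(2+\frac{|x-x_*|^2+2t}{\rho^2}\Big)+\sqrt\rho+2L\rho^{-3/2}t.$$
On $\{v>\psi\}$ we have $u>a+\sqrt\rho$. There, (2) and (A2) give $\mathcal Hv\le2L\rho^{-3/2}=\mathcal H\psi$. Hence $v\le\psi$. In the periodic case, we apply the maximum principle to the periodic extension on a sufficiently long interval. Consequently,
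$$\|v(\rho^2)\|\le7K\omega(\rho). \tag{6}$$

In the Dirichlet case, we also need a bound near $\partial D$. Put $s(x)=\sqrt{x(1-x)}$ and
$$\psi(x)=K\omega(x\wedge(1-x))+8Ls(x).$$
The first term is concave and $-s''=1/(4s^3)$, so $\mathcal H\psi\ge2Ls^{-3}$. On $\{v>\psi\}$ we have $u>8Ls$. Near each point of this set, apply (2) with $r$ equal to twice the value of $s$ at that point. By (A2) with $a=0$, this gives $\mathcal Hv\le2Ls^{-3}$. Thus $v\le\psi$, and
$$|v(t,x)|\le9K\omega(x\wedge(1-x)). \tag{7}$$

Translates of $(u,v)$ also satisfy (2), so (5) applies to them. Apply the maximum principle, on the common domains, to
$$\pm\big(v(t+\rho^2,x)-v(t,x)\big)-9K\omega(\rho),\qquad \pm\big(v(t,x+\rho)-v(t,x)\big)-9K\omega(\rho).$$
The boundary values are nonpositive by (6) and (7). Where one of these functions is positive, so is the corresponding signed increment of $u$. This proves (b).

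*Existence.* The Yosida approximation $f_\varepsilon$ is the decreasing Lipschitz function on $\mathbb R$ defined by
$$f_\varepsilon(r-\varepsilon\beta)=\beta,\qquad(r,\beta)\in f.$$
It satisfies (A2) with the same $L$. Indeed, if $r-\varepsilon\beta>a$ and $\beta>0$, then $r-a>r-\varepsilon\beta-a>0$.

Picard iteration solves $\mathcal Hv_\varepsilon=f_\varepsilon(v_\varepsilon+z)$ with zero initial and boundary data. By (b), a subsequence of $u_\varepsilon=v_\varepsilon+z$ converges locally uniformly to some $u$. Given $(r,\beta)\in f$ and a compact subset of $\{u>r\}$, we eventually have $u_\varepsilon>r-\varepsilon\beta$ on that subset, so $\mathcal Hv_\varepsilon\le\beta$ there. Thus (2) passes to the limit.

Finally, if $u<\inf J$ somewhere, then $\mathcal Hv_\varepsilon\to+\infty$ uniformly on a small open set. This contradicts convergence in distributions. Hence $u$ is $J$-valued. ∎

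## 4. A pathwise error estimate

Besides $\Phi_h(\mathbb R)\subset J$, the error analysis uses only the following property of the flow and its mirror image:
$$\Phi_h(s)\le\max\{s+h\beta,\ r+h\beta^+\}\qquad\text{for }(r,\beta)\in f,\ s\in\mathbb R. \tag{8}$$
To prove it, note that $\dot\gamma\le\beta$ while $\gamma>r$. If $\gamma(h)\le r$, there is nothing to show. If $\gamma>r$ throughout $[0,h]$, then $\gamma(0)\le s$, so $\gamma(h)\le s+h\beta$. Otherwise, integrate from the last time at which $\gamma=r$.

The resolvent also satisfies (8). If its value exceeds $r$, that value is $s+h\beta'$ for some $\beta'\le\beta$.

The next lemma transfers differential inequalities to the grid. Let $Q_{k,j}=[t_k,t_{k+2}]\times[x_{j-2},x_{j+2}]$, with the spatial interval intersected with $[0,1]$ in the Dirichlet case.

**Lemma 5.** *Let $v$ be continuous on $[0,t_{N+1}]\times D$ and obey the boundary condition. Suppose that*
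$$|v(t,x)-v(t',x')|\le\eta\qquad\text{whenever }|t-t'|\le h,\ |x-x'|\le\delta.$$
*Then there are grid functions $w_0,\dots,w_N$ and $m_0,\dots,m_{N-1}$ with*
$$w_{k+1}=Pw_k+m_k,\qquad\|w_k-v(t_k)\|\le C\eta,\qquad\|m_k\|\le C\eta.$$
*Moreover, if $\mathcal Hv\ge\beta$ in the interior of $Q_{k,j}$ for a constant $\beta$ and an interior node $j$, then*
$$m_k(j)\ge\theta_jh\beta. \tag{9}$$
*Here $\theta_j=1$, except at the Dirichlet nodes $j=1,n-1$, where $\theta_j\in[0,1]$. The same implication holds with both inequalities reversed.*

*Proof.* Extend $v$ to all $x\in\mathbb R$, either periodically or by odd reflection at $0$ and $1$. This at most doubles $\eta$. Let $\nabla_t$ and $\nabla$ be the unscaled forward differences in time and space, with steps $h$ and $\delta$. Let $\Delta$ be the unscaled centred second difference in space, so that $P=1+\lambda\Delta$. Define the commuting operators
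$$Bg(t)=\int_0^1g(t+hs)\,ds,\qquad \tilde Bg(t)=\int_0^1(1-s)g(t+hs)\,ds,$$
$$Sg(x)=\int_{-1}^1(1-|s|)g(x+\delta s)\,ds,\qquad \tilde Sg(x)=\int_{-1}^1\frac{(1-|s|)^3}{6}g(x+\delta s)\,ds.$$
Integration by parts gives
$$h\partial_tB=\nabla_t,\quad h\partial_t\tilde B=B-1,\quad \delta^2\partial_x^2S=\Delta,\quad\delta^2\partial_x^2\tilde S=S-1.$$
Hence $B^2-B=\nabla_t\tilde B$ and $S^2-S=\Delta\tilde S$. Set
$$m=h\mathcal HB^2S^2v=\nabla_tBS^2v-\lambda\Delta B^2Sv,$$
$$V=BS^2v-\lambda\Delta\tilde BSv,\qquad q=\lambda\tilde BSv-B\tilde Sv.$$
Each of $|m|$, $|V-v|$ and $|\nabla q|$ is at most $C\eta$. Since $B^2S-BS^2=\nabla_t\tilde BS-\Delta B\tilde S$, we have the exact identity
$$(\nabla_t-\lambda\Delta)V=m+\lambda\Delta^2q.$$
Restrict these functions to the grid and put
$$w_k=V_k-\lambda\sum_{i<k}P^{k-1-i}\Delta^2q_i.$$
Then $w_{k+1}=Pw_k+m_k$. All the operators in the definitions of $w$ and $m$ preserve oddness, so the boundary condition is respected.

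To bound the sum, let $p_l$ be the convolution kernel of $P^l$ on $\mathbb Z$. Since $\lambda\le1/4$, induction shows that $p_l$ is symmetric and nonincreasing on the nonnegative integers. Therefore
$$\|\nabla p_l\|_{\ell^1}=2p_l(0)=\frac1\pi\int_{-\pi}^{\pi}\big(1-4\lambda\sin^2(s/2)\big)^l\,ds\le C(1+\lambda l)^{-1/2}.$$
Splitting $l$ into three nearly equal parts gives $\|\nabla^3p_l\|_{\ell^1}\le C(1+\lambda l)^{-3/2}$. Up to a shift, $\Delta^2=\nabla^3\nabla$. Thus
$$\|w_k-V_k\|\le C\eta\sum_{l\ge0}\lambda(1+\lambda l)^{-3/2}\le C\eta.$$

It remains to prove (9). By definition,
$$m_k(j)=h\iint v\,(-\partial_t-\partial_x^2)\psi,$$
where $\psi$ is the kernel of $B^2S^2$ at $(t_k,x_j)$. It is the product of a triangular probability density on $[t_k,t_{k+2}]$ and $\delta^{-1}\vartheta(x/\delta-j)$, where $\vartheta$ is the cubic B-spline. The spline is an even $C^2$ probability density supported in $[-2,2]$, and it decreases on $[0,2]$.

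At the Dirichlet node $j=1$, folding the integral back to $[0,1]$ replaces the spatial factor by
$$\delta^{-1}\big[\vartheta(x/\delta-1)-\vartheta(x/\delta+1)\big].$$
This function is nonnegative, vanishes at zero, and has mass $\theta_1\le1$. The node $n-1$ is symmetric.

Now test $\mathcal Hv\ge\beta$ against $\psi$. To justify this, cut $\psi$ off within distance $\varepsilon$ of $\partial Q_{k,j}$ and mollify. The cutoff errors tend to zero at the time endpoints because $\psi$ vanishes there. They tend to zero at interior spatial endpoints because $\psi$ and $\partial_x\psi$ vanish there. At a Dirichlet endpoint, $\psi$ vanishes to first order, so the error is bounded by a multiple of the supremum of $|v|$ over the cutoff strip. This also tends to zero. ∎

**Proposition 6.** *Let $u$ solve the problem with input $z$. Let $Z_k$ be any grid functions with $Z_0=u_0$ on the grid, and define*
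$$U_0=Z_0,\qquad U_{k+1}=\Phi_h(PU_k+Z_{k+1}-PZ_k).$$
*Then*
$$\max_{k\le N}\|U_k-u(t_k)\|\le2\max_{k\le N}\|Z_k-z(t_k)\|+C\big(L+[z]_{t_{N+1}}\big)\omega(\delta).$$

*Proof.* Put
$$E=\max_{k\le N}\|Z_k-z(t_k)\|,\qquad\varepsilon=(L+[z]_{t_{N+1}})\,\omega(\delta).$$
By Lemma 4(b), Lemma 5 applies to $v=u-z$ with $\eta=C\varepsilon$. Let $e_k=U_k-Z_k-w_k$. It suffices to prove that
$$e_k\le M:=E+C_1\varepsilon$$
for a sufficiently large universal constant $C_1\ge2$. This holds for $e_0=-w_0$. Suppose it holds at step $k<N$, and fix an interior node $j$.

Set $r=\varepsilon+\max_{Q_{k,j}}u$. Lemmas 4(b) and 5 give
$$r-Z_{k+1}(j)-w_{k+1}(j)\le E+C\varepsilon. \tag{10}$$
If $r\ge\sup J$, then $U_{k+1}(j)\le r$, and (10) completes the step.

Otherwise, $r$ lies in the interior of $J$. Choose $\beta\in f(r)$. Since $u<r$ on $Q_{k,j}$, (2) and (9) give $m_k(j)\ge\theta_jh\beta$. The argument of $\Phi_h$ in the recursion equals
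$$Pe_k+Z_{k+1}+w_{k+1}-m_k.$$
Hence (8) and (10) imply
$$e_{k+1}(j)\le\max\big\{Pe_k(j)+h\beta-m_k(j),\ \ E+C\varepsilon+h\beta^+\big\}. \tag{11}$$

If $j$ is not adjacent to a Dirichlet boundary, then $h\beta\le m_k(j)\le C\varepsilon$. Both entries in (11) are therefore at most $M$.

If $j$ is adjacent to a Dirichlet boundary, then $u$ vanishes somewhere on $Q_{k,j}$, so $r\ge\varepsilon\ge\sqrt\delta$. By (A2) with $a=0$,
$$h\beta^+\le2Lh\delta^{-3/2}\le2\lambda\varepsilon.$$
This bounds the second entry in (11) by $M$. It also gives $h\beta-m_k(j)\le(1-\theta_j)h\beta\le2\lambda\varepsilon$. Since $e_k$ vanishes at the boundary node, $Pe_k(j)\le(1-\lambda)M$. The first entry is thus at most $(1-\lambda)M+2\lambda\varepsilon\le M$. ∎

## 5. Stochastic convolutions

For $\zeta=(t,x)$, put $g_\zeta(s,y)=G_{t-s}(x,y)\mathbf 1_{s<t}$. For a grid point $\zeta=(t_k,x_j)$, put
$$g^\delta_\zeta(s,y)=\delta^{-1}P^{k-1-i}(j,l)\quad\text{on }[t_i,t_{i+1})\times[x_l,x_{l+1}),\quad i<k,$$
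and $g^\delta_\zeta=0$ for $s\ge t_k$. Entries involving a Dirichlet boundary node are zero. Extend $g^\delta_\zeta$ to all $\zeta$ by bilinear interpolation.

The following estimates are of the type proved in [G]. We include a proof that is uniform in $\lambda$.

**Lemma 7.** *With norms in $L^2(\mathbb R_+\times D)$, a universal constant $C$, and $|t-t'|\le1$,*
$$\|g_\zeta-g^\delta_\zeta\|_{L^2}^2\le C\delta,\qquad \|g_\zeta-g_{\zeta'}\|_{L^2}^2+\|g^\delta_\zeta-g^\delta_{\zeta'}\|_{L^2}^2\le Cd(\zeta,\zeta').$$

*Proof.* Use the orthonormal basis $\phi_a=e^{2\pi iax}$, $a\in\mathbb Z$, or $\phi_a=\sqrt2\sin(\pi ax)$, $a\ge1$. Write $-\phi_a''=\nu_a^2\phi_a$ with $\nu_a\ge0$. By Parseval's identity, the squared time and space increments of $g$ are bounded respectively by
$$C\sum_a\big(|t-t'|\wedge\nu_a^{-2}\big),\qquad C\sum_a\big(|x-x'|^2\wedge\nu_a^{-2}\big).$$
This proves the increment bound for $g$.

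Let $A$ be the index set $-n/2<a\le n/2$ in the periodic case, and $1\le a<n$ in the Dirichlet case. For $a\in A$ we have $\nu_a\delta\le\pi$. These modes form an orthonormal eigenbasis of $P$ for the inner product $\delta\sum_j$, with eigenvalues
$$\rho_a=1-4\lambda\sin^2(\nu_a\delta/2)\in[0,e^{-c\nu_a^2h}].$$
Fix a grid point $\zeta=(t_k,x_j)$, let $\tau=t_k-s>0$, and define
$$H(\tau,y)=\sum_{a\in A}\rho_a^{\lfloor\tau/h\rfloor}\phi_a(x_j)\overline{\phi_a(y)}.$$
Then $g^\delta_\zeta(s,y)=H(\tau,\delta\lfloor y/\delta\rfloor)$ almost everywhere. The difference from $g_\zeta$ has three parts.

* Rounding $y$ contributes at most $\delta^2\|\partial_yH\|_{L^2}^2\le C\delta^2|A|\le C\delta$ to the squared norm.
* The omitted modes contribute at most $C\sum_{a\notin A}\nu_a^{-2}\le C\delta$.
* For $a\in A$, we have $|\rho_a-e^{-\nu_a^2h}|\le Ch\nu_a^4\delta^2$. Hence $|\rho_a^{\lfloor\tau/h\rfloor}-e^{-\nu_a^2\tau}|\le C\nu_a^2\delta^2e^{-c\nu_a^2\tau}$, after decreasing $c$. These modes contribute at most $C\sum_{a\in A}\nu_a^2\delta^4\le C\delta$.

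This proves the first estimate at grid points. Interpolation extends it to all $\zeta$.

The increment bound for $g^\delta$ now follows from the triangle inequality when $d(\zeta,\zeta')\ge\delta$. Shorter spatial increments follow by linear interpolation. For time increments, discrete orthogonality gives
$$\|g^\delta_{(t_{k+l},x_j)}-g^\delta_{(t_k,x_j)}\|_{L^2}^2\le2\sum_{a\in A}\Big(lh+h(1-\rho_a^l)^2\sum_{i<k}\rho_a^{2i}\Big)\le\frac{4lh}{\delta}.$$
After interpolation, the bound is $C|t-t'|/\delta$. This is at most $C|t-t'|^{1/2}$ when $|t-t'|\le\delta^2$. ∎

The next inequality is of the type used by Cox and van Winden [CW] to obtain sharp moduli of continuity.

**Lemma 8.** *For $p\ge2$ and continuous martingales $M_1,M_2,\dots$ on $[0,T]$ starting at zero,*
$$\Big\|\sup_{i,t}|M_i(t)|\Big\|_p\le C_p\Big\|\sup_i\sqrt{\log(i+1)\langle M_i\rangle_T}\Big\|_p.$$

*Proof.* Call the two suprema $M^*$ and $A^*$. We may assume that the family is finite and that $A^*\in L^p$, so that $M^*\in L^p$. Stop when $\max_i|M_i|$ first reaches $s$, and apply the exponential martingale inequality after that time. This gives
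$$\mathbb P(M^*>2s,\ A^*\le\varepsilon s)\le2\sum_{i\ge1}(i+1)^{-1/(2\varepsilon^2)}\,\mathbb P(M^*\ge s).$$
Choose $\varepsilon$ so that the prefactor is at most $2^{-p-1}$. Integrating against $ps^{p-1}\,ds$ yields $2^{-p-1}\mathbb E(M^*)^p\le\varepsilon^{-p}\mathbb E(A^*)^p$. ∎

For a predictable pair $\varphi=(\varphi_1,\varphi_2)$ on $[0,T]\times D$, define
$$I\varphi(\zeta)=\int_0^T\!\!\int_Dg_\zeta\,\big[\varphi_1\,dy\,ds+\varphi_2\,W(ds,dy)\big].$$
Define $I^\delta\varphi$ in the same way using $g^\delta$.

**Lemma 9.** *If $|\varphi|_T\in L^p$, these fields have continuous versions. With $C=C(p,T)$,*
$$\big\|[I\varphi]_T\big\|_p+\big\|[I^\delta\varphi]_T\big\|_p\le C\big\||\varphi|_T\big\|_p, \tag{12}$$
$$\big\||I\varphi-I^\delta\varphi|_T\big\|_p\le C\omega(\delta)\big\||\varphi|_T\big\|_p. \tag{13}$$

*Proof.* The Lebesgue integrals are bounded by Cauchy–Schwarz and Lemma 7. For a fixed kernel, the stochastic integral is the terminal value of a continuous martingale in its upper limit.

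List the pairs of neighbouring points of the grids with spacings $(T4^{-l},2^{-l})$ in order of increasing $l$. A pair at level $l$ has index $i\le C8^l$. Divide the corresponding increment of the stochastic integral by $\omega(2^{-l})$. By Lemma 7, the resulting martingale has quadratic variation at most $C|\varphi|_T^2/(l+1)$. Lemma 8 therefore bounds the supremum of all these normalized increments. Dyadic chaining, together with $\sum_{l\ge l_0}\omega(2^{-l})\le C\omega(2^{-l_0})$, proves (12).

For (13), take a $\delta$-net for $d$ with at most $C\delta^{-3}$ points. Lemmas 7 and 8 give the required bound on the net, and (12) extends it to all points. ∎

Suppose that $\varphi$ vanishes before time $t$. Then $I\varphi$ vanishes up to time $t$. For $\theta\le1$ and $t+\theta\le T$, (12) gives
$$\big\||I\varphi|_{t+\theta}\big\|_p\le C\omega(\sqrt\theta)\big\||\varphi|_{t+\theta}\big\|_p. \tag{14}$$
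The same holds for $I^\delta$ when $t$ and $t+\theta$ are grid times.

## 6. Proof of Theorem 1 and the corollary

Constants now depend on $p,T,L$. Write $F=(b,\sigma)$.

**Well-posedness.** Extending $u_0$ periodically or oddly and using Jensen's inequality gives $[G_\cdot u_0]_T\le CL$. For a continuous adapted field $u$ with $|u|_T\in L^p$, let $\Gamma u$ solve the problem with input (3). By Lemmas 4 and 9, $\Gamma u$ is well defined and adapted, and $|\Gamma u|_T\in L^p$.

If $u=u'$ up to time $t$, Lemma 4(a) and (14) give
$$\big\||\Gamma u-\Gamma u'|_{t+\theta}\big\|_p\le C\omega(\sqrt\theta)\big\||u-u'|_{t+\theta}\big\|_p.$$
Thus $\Gamma$ is a contraction on successive intervals of a fixed small length, which proves existence. The same estimate, stopped when either solution becomes large, proves uniqueness among all continuous adapted solutions.

Compare $u$ with the solution for the input $G_\cdot u_0$, which is bounded by Lemma 4(b). Splitting the integral in (3) at time $t$, we obtain
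$$\big\||u|_{t+\theta}\big\|_p\le C+C\big\||u|_t\big\|_p+C\omega(\sqrt\theta)\big\||u|_{t+\theta}\big\|_p.$$
Iterating up to time $T+1$, and then using (12) and Lemma 4(b), gives
$$\big\||u|_{T+1}+[u]_{T+1}+[z]_{T+1}\big\|_p\le C. \tag{15}$$

**The error.** Define
$$Z_0=U_0,\qquad Z_{k+1}=PZ_k+hb(U_k)+\sigma(U_k)\xi_k.$$
The scheme then has the form in Proposition 6. At grid points,
$$Z_k-z(t_k)=(P^ku_0-G_{t_k}u_0)+(I^\delta-I)F(u)+I^\delta\big(F(\hat U)-F(u)\big). \tag{16}$$

Apply Lemma 5 to $G_tu_0$. Its forcing $m$ vanishes by (9), so $w_k=P^kw_0$. Since $P$ contracts the supremum norm, the first term in (16) is at most $C\omega(\delta)$. By (13) and (15), the supremum of the second term has $L^p$ norm at most $C\omega(\delta)$.

For $t_N\le T$, put
$$\mathcal E_N=\Big\|\max_{k\le N}\|U_k-u(t_k)\|\Big\|_p.$$
By (15), the supremum of $|F(\hat U)-F(u)|$ over times $s<t_N$ has $L^p$ norm at most $C(\mathcal E_{N-1}+\omega(\delta))$. Split the last integral in (16) at $t_{N'}$, where $N'<N$ and $t_N-t_{N'}\le1$. Proposition 6, (12) and (14) give
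$$\mathcal E_N\le C\omega(\delta)+C\mathcal E_{N'}+C_*\omega\big(\sqrt{t_N-t_{N'}}\big)\mathcal E_{N-1}. \tag{17}$$

Since $\mathcal E_0=0$, taking $N'=N-1$ shows that every $\mathcal E_N$ is finite. Choose $\theta\in(0,1]$ with $C_*\omega(\sqrt\theta)\le1/2$. Then (17) implies
$$\mathcal E_N\le C\big(\omega(\delta)+\mathcal E_{N'}\big)$$
whenever $t_N-t_{N'}\le\theta$ or $N=N'+1$. Blocks of $\max\{1,\lfloor\theta/h\rfloor\}$ steps have length at least $\theta/2$. Iterating over at most $2T/\theta+1$ blocks gives $\mathcal E_N\le C\omega(\delta)$. By (15), the bound extends from the grid to $[0,T]\times D$.

We used only the range of $\Phi_h$ and property (8), so the proof also covers the resolvent. ∎

*Proof of the corollary.* Fix $n$. Zhang's system is an SDE with Lipschitz coefficients, normally reflected in the positive orthant, and (4) is its projected Euler scheme. For such an SDE in a convex domain, the projected Euler scheme converges in probability, uniformly on $[0,T]$, as $h\to0$ [Sl]. The constant in Theorem 1 does not depend on $h$, so Fatou's lemma gives the bound at the spatial nodes. By (15), it extends to the linear interpolation. ∎

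## 7. Proof of Theorem 2

Let $x$ be a node nearest to $x_*$, and set
$$\rho=\delta^{2/3},\qquad \tau=h\lceil\delta^2/h\rceil\in[\delta^2,2\delta^2],\qquad M=\lfloor\delta^{-2/3}/2\rfloor.$$
The times $s_i=i\tau$, $0\le i\le M$, are grid times in $[0,\rho^2]$. Put $X_i=\iint g_{(s_i,x)}\,dW$.

**Step 1: reduction to a Gaussian field.** We claim that
$$\delta^{-1/2}\max_{i\le M}\big|u(s_i,x)-G_{s_i}u_0(x)-\sigma(a)X_i\big|\to0\quad\text{in probability}. \tag{18}$$
The contribution of $b$ is at most $C(1+|u|_1)\rho^2$.

To bound $v=u-z$, choose $(r_1,\beta_1),(r_2,\beta_2)\in f$ with $r_1<a<r_2$. Almost surely, there is $R\in(0,1)$ such that $[0,R^2]\times[x_*-2R,x_*+2R]$ lies in the cylinder and $r_1<u<r_2$ on it. On that rectangle, (2) gives $|\mathcal Hv|\le\beta_*:=|\beta_1|\vee|\beta_2|$. For small $\delta$, compare $\pm v(t,y)$ on $|y-x|\le R$ with
$$\beta_*t+|v|_1R^{-2}\big((y-x)^2+2t\big).$$
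This gives $\max_i|v(s_i,x)|\le(\beta_*+2|v|_1R^{-2})\rho^2$.

The remaining terms are $\iint g_{(s_i,x)}(\sigma(u)-\sigma(a))\,dW$. For $s\le\rho^2$,
$$|\sigma(u(s,y))-\sigma(a)|\le C[u]_1\omega(\rho)\big(1+|y-x|/\rho\big).$$
The Gaussian upper bound on $G$ shows that each quadratic variation is at most $C[u]_1^2\rho\,\omega(\rho)^2$. By Lemma 8 and (15), the maximum of these integrals has $L^2$ norm at most $C\delta^{2/3}\log(1/\delta)$. This proves (18).

**Step 2: the unobserved noise.** Let $\Pi$ be the orthogonal projection in $L^2(D)$ onto functions that are constant on each spatial cell. For $i\ge1$, set
$$\eta_i=\int_{s_{i-1}}^{s_i}\!\int_D\big[(1-\Pi)G_{s_i-s}(x,\cdot)\big](y)\,W(ds,dy).$$
Let $\mathcal A_i$ be generated by $\mathcal G_n$ and the noise up to time $s_i$. Then $\eta_i$ is a centred Gaussian variable independent of $\mathcal A_{i-1}$. The variables $X_i-\eta_i$ and $X_1,\dots,X_{i-1}$ are $\mathcal A_{i-1}$-measurable.

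Since $G_s(x,\cdot)$ is nonnegative and has mass at most one, $\|\Pi G_s(x,\cdot)\|_{L^2}^2\le1/\delta$. Since $x$ stays away from the boundary,
$$\|G_s(x,\cdot)\|_{L^2}^2=G_{2s}(x,x)\ge cs^{-1/2}$$
for small $s$. Integrating over $0<s<c_1\delta^2$, with $c_1$ small, gives $\operatorname{Var}\eta_i\ge c_2\delta$.

For a sufficiently small $c_3>0$ and all small $\delta$, it follows that
$$\sup_{r\in\mathbb R}\mathbb P\big(|\eta_i-r|\le c_3\omega(\delta)\big)\le1-\delta^{1/3}.$$
Successive conditioning now gives, for any $\mathcal G_n$-measurable variables $Y_i$,
$$\mathbb P\Big(\max_{1\le i\le M}|X_i-Y_i|\le c_3\omega(\delta)\Big)\le(1-\delta^{1/3})^M\longrightarrow0.$$
Together with (18), this proves the theorem with $c=c_3|\sigma(a)|/2$. ∎

## 8. Proof of Theorem 3

Constants now depend only on $L$ and $\kappa$. Put $c_0=(\kappa-1)/L$. The interval $J$ meets $[-L,L]$, and the flow satisfies $\frac{d}{dt}|\gamma|\le-|\gamma|^\kappa/L$ while $|\gamma|>L$. Hence
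$$|\Phi_h(s)|\le\max\Big\{L,\ \big(|s|^{1-\kappa}+c_0h\big)^{-1/(\kappa-1)}\Big\}. \tag{19}$$

Fix $k$ and a level $a\ge L$ so large that
$$\tau:=2a^{1-\kappa}/c_0\le1/2,\qquad 4L(\kappa-1)a^{1-\kappa}\le c_0/2.$$
If $h\ge\tau$, then (19) gives $\|U_k\|\le a$ deterministically, because the flow is the last operation in each step.

Suppose that $h<\tau$. Let $k_0=(k-\lceil\tau/h\rceil)^+$, and define
$$Z_{k_0}=0,\qquad Z_{i+1}=PZ_i+\sigma(U_i)\xi_i.$$
We claim that
$$\max_{k_0\le i\le k}\|Z_i\|\le a\quad\Longrightarrow\quad\|U_k\|\le3a. \tag{20}$$

Assume the left side, and set $N_i=\max\{a,\|U_i-Z_i\|-a\}$. Then $\|b(U_i)\|\le4LN_i$. At node $j$, the argument of $\Phi_h$ in (4) is therefore at most
$$(1+4Lh)N_i+a+Z_{i+1}(j).$$
Since $a+Z_{i+1}(j)\ge0$, and $\Phi_h$ is nondecreasing and $1$-Lipschitz,
$$U_{i+1}(j)-Z_{i+1}(j)-a\le\Phi_h\big((1+4Lh)N_i\big).$$
Combining this with its mirror image and (19), we get
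$$N_{i+1}^{1-\kappa}\ge\min\big\{a^{1-\kappa},\ (1+4Lh)^{1-\kappa}N_i^{1-\kappa}+c_0h\big\}\ge\min\big\{a^{1-\kappa},\ N_i^{1-\kappa}+c_0h/2\big\}.$$
If $k_0>0$, then $t_k-t_{k_0}\ge\tau$, so $N_k=a$. If $k_0=0$, then $N_0=a$, and again $N_k=a$. This proves (20).

It remains to estimate the probability that the left side of (20) fails. Since $|\sigma|\le L$, Lemma 7 and the exponential martingale inequality show that the interpolated field $Z$ has sub-Gaussian increments for the metric $C\sqrt d$.

We use Dudley's tail bound [V, Theorem 8.1.6]: with probability at least $1-2e^{-s^2}$, the oscillation of such a field is at most a constant times the sum of the entropy integral and $s$ times the diameter.

Since $t_k-t_{k_0}\le2\tau$, we can cover $[t_{k_0},t_k]\times D$ by $O(\tau^{-1/2})$ rectangles of spatial width at most $\sqrt\tau$, each spanning the whole time interval. On each rectangle, the diameter and the entropy integral are $O(\tau^{1/4})$, and $Z$ vanishes on the initial edge. By (20),
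$$\mathbb P(\|U_k\|>3a)\le C\tau^{-1/2}e^{-ca^2/\sqrt\tau}\le C\exp\big(-c'a^{(\kappa+3)/2}\big).$$
Integrating this tail proves the bound for $U_k$. Theorem 1 and Fatou's lemma give the bound for $u(t)$. ∎

## References

[ACQ] R. Anton, D. Cohen, L. Quer-Sardanyons, *A fully discrete approximation of the one-dimensional stochastic heat equation*, arXiv:1711.08340.

[AGK] L. Anzeletti, M. Gerencsér, H. Kremp, *Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise*, arXiv:2608.28727.

[AKP] O. Aryasova, O. Kulyk, I. Pavlyukevich, *A tail-respecting splitting numerical scheme for Lévy-driven SDEs with superlinear drifts*, arXiv preprint, 2025.

[BCH] C.-E. Bréhier, J. Cui, J. Hong, *Strong convergence rates of semidiscrete splitting approximations for the stochastic Allen–Cahn equation*, IMA J. Numer. Anal. 39 (2019).

[BDG] O. Butkovsky, K. Dareiotis, M. Gerencsér, *Optimal rate of convergence for approximations of SPDEs with non-regular drift*, arXiv:2110.06148.

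[BGJK] S. Becker, B. Gess, A. Jentzen, P. E. Kloeden, *Strong convergence rates for explicit space-time discrete numerical approximations of stochastic Allen–Cahn equations*, arXiv:1711.02423.

[CW] S. Cox, J. van Winden, *Sharp supremum and Hölder bounds for stochastic integrals indexed by a parameter*, arXiv preprint, 2024.

[DG] A. M. Davie, J. G. Gaines, *Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations*, Math. Comp. 70 (2001).

[DGK] A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order approximation of nonlinear SPDEs with additive space-time white noise*, arXiv preprint, 2024.

[DP] C. Donati-Martin, É. Pardoux, *White noise driven SPDEs with reflection*, Probab. Theory Related Fields 95 (1993).

[G] I. Gyöngy, *Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II*, Potential Anal. 11 (1999).

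[GHR] L. Goudenège, E. M. Haress, A. Richard, *Numerical approximation of the stochastic heat equation with a distributional reaction term*, arXiv:2405.08201.

[Li] Z. Liu, *Well-posedness, regularity, and strong approximations of superlinear stochastic reaction-diffusion equation*, arXiv:2609.16979.

[MP] A. K. Majee, A. Prohl, *Optimal strong rates of convergence for a space-time discretization of the stochastic Allen–Cahn equation with multiplicative noise*, Comput. Methods Appl. Math. 18 (2018).

[MW] A. Moinat, H. Weber, *Local bounds for stochastic reaction diffusion equations*, Electron. J. Probab. 25 (2020).

[No] R. H. Nochetto, *Sharp $L^\infty$-error estimates for semilinear elliptic problems with free boundaries*, Numer. Math. 54 (1988).

[NP] D. Nualart, É. Pardoux, *White noise driven quasilinear SPDEs with reflection*, Probab. Theory Related Fields 93 (1992).

[Sa] M. Salins, *Systems of small-noise stochastic reaction-diffusion equations satisfy a large deviations principle that is uniform over all initial data*, arXiv:2008.01140.

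[Sl] L. Słomiński, *Euler's approximations of solutions of SDEs with reflecting boundary*, Stochastic Process. Appl. 94 (2001).

[V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[XZ] T. Xu, T. Zhang, *White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles*, Stochastic Process. Appl. 119 (2009).

[Za] L. Zambotti, *Integration by parts on $\delta$-Bessel bridges, $\delta>3$, and related SPDEs*, Ann. Probab. 31 (2003).

[Zh] T. Zhang, *Lattice approximations of reflected stochastic partial differential equations driven by space-time white noise*, arXiv:1510.00611.
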